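\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{explanation}[equation]{Explanation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Mult}{\mathsf{Multicat}_*}
\newcommand{\Perm}{\mathsf{PermCat}^{\mathsf{su}}}
\newcommand{\Mone}{\mathcal{M}\underline{1}}
\newcommand{\Mod}{\mathsf{Mod}^{\Mone}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cat}{\text{-}\mathsf{Cat}}
\newcommand{\Fb}{\mathsf{F}_{\!\bullet}}
\newcommand{\ev}{\mathrm{ev}}
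\newcommand{\comp}{\mathrm{comp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title[Enriched Mackey Functors via Universal Properties]
{Homotopy Theory of Enriched Mackey Functors\\ via Universal Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Yau proved that enriched diagrams and enriched Mackey functors have the
same homotopy theory whether their values are permutative categories, pointed
multicategories, or $\Mone$-modules. They deduced this from a general theorem on
change of enrichment. We give a short proof of the general theorem and of all three
equivalences, with the same hypotheses and the same functors. The free permutative
category on a pointed multicategory enters only through its universal property.
Mapping it to a category of multifunctors gives its multiplicative structure, and
mapping it to a comma category gives the required homotopy equivalence.
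\end{abstract}

\maketitle

\section*{Preface}

An enriched Mackey functor is a presheaf on an enriched category. The guiding example
of a domain is the Burnside 2-category of a finite group, which is enriched in
permutative categories. This note reproves the main results of the book \cite{JY} of
Johnson and Yau, which are as follows.
\begin{itemize}
\item Two multifunctors that are compatibly inverse up to weak equivalence induce
inverse equivalences of homotopy theories on enriched diagrams and Mackey functors.
This is Theorem~\ref{thm:general} below and \cite[11.4.14 and 11.4.24]{JY}.
\item Such equivalences connect any two of permutative categories, $\Mone$-modules,
and pointed multicategories. This is Theorem~\ref{thm:applications} below and
\cite[12.1.6, 12.4.6, and 12.6.6]{JY}.
\end{itemize}

The proof in \cite{JY} is the only earlier one that we know. It describes the free
permutative category $\Fb X$ on a pointed multicategory $X$ by equivalence classes of
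strings of morphisms. Multifunctoriality of $\Fb$, and the properties of two
comparison transformations, are then obtained by computing with representatives. We
keep the functor $\Fb$ and replace the computations by four observations.
\begin{enumerate}
\item Pointed multifunctors into a permutative category can be added pointwise. Hence
the universal property of $\Fb X$ holds with parameters, and its uniqueness clause
makes $\Fb$ a non-symmetric multifunctor.
\item For a permutative category $C$, the same universal property, applied to a comma
category, shows that the unit $C\to\Fb C$ is a homotopy equivalence.
\item Permutative categories embed fully in pointed multicategories. So the second
comparison transformation is a restriction of the first, and it needs no separate
verification.
\item Once diagrams are written as modules, the general theorem follows from the
equation that defines multinaturality.
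\end{enumerate}

\subsection*{Background}
No result of \cite{JY} is used. Apart from elementary category theory, the proofs
rely on three earlier results, stated as Theorems~\ref{thm:EM}, \ref{thm:Mone},
and~\ref{thm:segal}. All three are also prerequisites of \cite{JY}, and none of them
concerns $\Fb$ or enriched diagrams. We do not reprove the other results of that book,
such as the enrichment of $\Fb$ over categories, since the main theorems do not need
them.

\subsection*{Section Summaries}
Section~\ref{sec:background} fixes notation and states the quoted results.
Section~\ref{sec:free} treats $\Fb$. Sections~\ref{sec:modules}
and~\ref{sec:general} prove the general theorem and are independent of
Section~\ref{sec:free}. Section~\ref{sec:applications} combines the two parts. The
table matches each step with the material that it replaces.

\begin{center}
\renewcommand{\arraystretch}{1.25}
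\begin{tabular}{|l|l|l|}\hline
Step & Here & In \cite{JY}\\ \hline\hline
internal homs of permutative categories & \ref{lem:power} & Sections 6.4, 6.5, 8.2--8.4\\ \hline
$\Fb$ is a non-symmetric multifunctor & \ref{lem:extension}, \ref{prop:multifunctor} & Sections 3.4, 4.1--4.3, 5.1--5.3\\ \hline
the unit is a stable equivalence & \ref{prop:unit} & Sections 3.3, 4.6, 4.7\\ \hline
the general theorem & \ref{lem:modules}, \ref{lem:theta}, \ref{thm:general} & Sections 9.1, 9.2, 10.3; Chapter 11\\ \hline
\end{tabular}
\end{center}

\subsection*{Related Literature}
The individual techniques are known. Our contribution is to show that together they
suffice.
\begin{description}
\item[Free Permutative Categories] The unpointed construction is in \cite{EM09}. Its
multiplicativity was studied through explicit formulas by Elmendorf \cite{Elm21} and
by Johnson and Yau \cite{JY22}. Comparing $C$ with the free construction by an
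adjunction of underlying categories is the strategy of \cite{JY23,JY}.
\item[Extension in One Variable] Lemma~\ref{lem:extension} is a case of the principle
that cotensors promote an ordinary adjunction to an enriched one \cite{Kel82}. For
the interplay of strict maps and pointwise sums, see Bourke \cite{Bou17}. Extending
one variable at a time is Kock's method for strong monads \cite{Koc70}. Slattery
\cite{Sla23} and Manco \cite{Mnc25} give versions for multicategories.
\item[Comma Categories] The proof of Proposition~\ref{prop:unit} adapts the use of
limits of arrows by Blackwell, Kelly, and Power \cite{BKP89}.
\item[Modules] Elmendorf and Mandell \cite{EM06} transport modules along
multifunctors, and Bohmann and Osorno \cite{BO15} transport Mackey functors. The
dictionary in Lemma~\ref{lem:modules} already appears in
\cite[Sections 10.1 and 10.2]{JY}. We reprove it and then work only with modules.
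\end{description}

\section{Background on Multicategories and $K$-Theory}\label{sec:background}

In this section we set up notation and state the results taken from the literature.

Multicategories and multifunctors are symmetric unless they are called non-symmetric.
Composition is written $f\circ(g_1,\dots,g_n)$. A \emph{multinatural transformation}
$\theta\colon G\to H$ of possibly non-symmetric multifunctors consists of unary maps
$\theta_a\colon Ga\to Ha$ such that
\begin{equation}\label{eq:multinatural}
\theta_b\circ Gf=Hf\circ(\theta_{a_1},\dots,\theta_{a_n})
\qquad\text{for all $f\colon(a_1,\dots,a_n)\to b$ with $n\ge0$.}
\end{equation}

\subsection*{Pointed Multicategories and Permutative Categories}
A \emph{pointed multicategory} is a multicategory with a multifunctor from the
terminal one. It thus has a basepoint $*$ and basepoint operations
$\iota_k\colon(*,\dots,*)\to *$ for $k\ge0$. Small pointed multicategories and pointed
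multifunctors form a category $\Mult$.

For $Z,Y\in\Mult$, the pointed multicategory $[Z,Y]$ has the pointed multifunctors
$Z\to Y$ as objects. An operation $\theta\colon(G_1,\dots,G_m)\to H$ is a family of
operations $\theta_z\colon(G_1z,\dots,G_mz)\to Hz$ with $\theta_*=\iota_m$ and
\begin{equation}\label{eq:hom}
H\phi\circ(\theta_{z_1},\dots,\theta_{z_k})
=\big(\theta_z\circ(G_1\phi,\dots,G_m\phi)\big)\cdot\sigma
\qquad\text{for all $\phi\colon(z_1,\dots,z_k)\to z$.}
\end{equation}
Here $\sigma$ is the shuffle that exchanges the two indices of the inputs $G_iz_j$.
Composition, symmetric group actions, and the pointed structure are componentwise.

A \emph{permutative category} $(C,\oplus,0)$ is a strict symmetric monoidal category.
It has an underlying pointed multicategory, in which an operation
$(c_1,\dots,c_k)\to c$ is a morphism $c_1\oplus\dots\oplus c_k\to c$, the basepoint is
$0$, and $\iota_k=1_0$. Small permutative categories and multilinear functors form a
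multicategory $\Perm$ \cite[Section~3]{EM09}. Its unary maps are the strictly unital
lax symmetric monoidal functors. Part (2) of the next theorem may be taken as the
definition of its other multimorphisms.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{EM09}}]\label{thm:EM}\
\begin{enumerate}
\item The category $\Mult$ is symmetric monoidal closed, with product $\wedge$ and
internal hom $[-,-]$. In the associated multicategory, a nullary multimorphism into
$Y$ is an object of $Y$.
\item Passage to underlying pointed multicategories is a multifunctor $\Perm\to\Mult$
that is bijective on every set of multimorphisms.
\end{enumerate}
\end{theorem}

Under (2), the monoidal constraint $g^2\colon gc\oplus gc'\to g(c\oplus c')$ of a
pointed multifunctor $g\colon C\to D$ is the image under $g$ of the binary operation
$1_{c\oplus c'}\colon(c,c')\to c\oplus c'$. We call $g$ \emph{strict} if every $g^2$
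is an identity, that is, if $g$ is a strict symmetric monoidal functor.

\subsection*{$\Mone$-Modules}
Let $\Mone$ be the multicategory whose objects are the subsets of $\{1\}$, with one
operation $(s_1,\dots,s_k)\to s$ if $s$ is the disjoint union of the $s_i$ and none
otherwise. Its basepoint is the empty set.

\begin{theorem}[{\cite[Section 5]{EM09}, \cite[Chapter 10]{JY24}}]\label{thm:Mone}
The object $\Mone$ is a commutative monoid in $\Mult$. Its modules form a full
subcategory $\Mod$ of $\Mult$, which is symmetric monoidal closed with product
$\wedge$, internal hom $[-,-]$, and unit $\Mone$. The underlying pointed multicategory
of a small permutative category is an $\Mone$-module.
\end{theorem}

\begin{convention}\label{conv:full}
The forgetful multifunctor $\Mod\to\Mult$ is bijective on every set of multimorphisms.
In positive arity this is fullness. In arity zero it holds because $\Mone$ is the free
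module on the unit of $\Mult$. We therefore have fully faithful multifunctors
\[\Perm\longrightarrow\Mod\longrightarrow\Mult,\]
which we call inclusions and omit from the notation.
\end{convention}

\subsection*{Equivalences of Homotopy Theories}
A \emph{relative category} is a category with a subcategory of weak equivalences that
contains all objects. Two functors in opposite directions between relative categories
are \emph{inverse equivalences of homotopy theories} if both preserve weak equivalences
and each composite is joined to the identity by a zigzag of natural weak equivalences.
Such functors induce equivalences of the associated complete Segal spaces
\cite[Corollary~2.9]{GJO17}.

Let $\cS$ be the class of unary maps in $\Perm$ that Segal $K$-theory sends to stable
equivalences of spectra. It contains the isomorphisms and has the 2-out-of-3 property.

\begin{theorem}[{\cite{Seg74}, \cite[Section 3]{Man10}}]\label{thm:segal}
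A unary map in $\Perm$ that induces a weak homotopy equivalence on nerves lies in $\cS$.
\end{theorem}

This holds because the $n$th space of Segal's $\Gamma$-space is naturally weakly
equivalent to the $n$th power of the nerve.

\section{Pointed Free Permutative Categories}\label{sec:free}

In this section we derive the multiplicative and homotopical properties of $\Fb$ from
its universal property.

\begin{definition}\label{def:free}
For $X\in\Mult$, let $\Fb X$ be the permutative category with the following
presentation.
\begin{description}
\item[Generators] There is an object $\eta x$ for each object $x$ of $X$, and a
morphism $\eta\phi\colon\eta x_1\oplus\dots\oplus\eta x_k\to\eta x$ for each operation
$\phi\colon(x_1,\dots,x_k)\to x$.
\item[Relations] The assignment $\eta$ preserves units, composition, and symmetric
group actions. Moreover, $\eta{*}=0$ and $\eta\iota_k=1_0$.
\end{description}
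\end{definition}

Such presentations exist because small permutative categories and strict functors are
the models and morphisms of an essentially algebraic theory. The relations say that
$\eta=\eta_X\colon X\to\Fb X$ is a pointed multifunctor, so we have the following
universal property.
\begin{quote}
(U)\quad For each small permutative category $D$, every pointed multifunctor $X\to D$
equals $g\circ\eta_X$ for a unique strict $g\colon\Fb X\to D$.
\end{quote}

\subsection*{The Universal Property with Parameters}

\begin{lemma}\label{lem:power}
Suppose $Z\in\Mult$ and $D\in\Perm$. Then $[Z,D]$ is the underlying pointed
multicategory of a permutative category. For $C\in\Perm$, a pointed multifunctor
$g\colon C\to[Z,D]$ is strict if and only if $g(-)(z)\colon C\to D$ is strict for every
object $z$ of $Z$.
\end{lemma}

\begin{proof}
Take the category of objects and unary operations of $[Z,D]$. For objects
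$G_1,\dots,G_m$ with $m\ge0$, define $\bigoplus_iG_i$ as the composite
\[Z\xrightarrow{\ (G_1,\dots,G_m)\ }D^m\xrightarrow{\ \oplus\ }D,\]
where $\oplus$ is strictly unital symmetric monoidal with the shuffle as its
constraint. This pointed multifunctor sends $\phi\colon(z_1,\dots,z_k)\to z$ to
\begin{equation}\label{eq:sum}
\textstyle\bigoplus_j\bigoplus_iG_iz_j\xrightarrow{\ \text{shuffle}\ }
\bigoplus_i\bigoplus_jG_iz_j\xrightarrow{\ \bigoplus_iG_i\phi\ }\bigoplus_iG_iz.
\end{equation}
By coherence \cite[XI.1]{ML98} and naturality of the symmetry of $D$, this sum is
strictly associative and unital, and the componentwise symmetry
$G_1\oplus G_2\to G_2\oplus G_1$ is multinatural. Componentwise sums of morphisms are
multinatural because the shuffle is natural. The remaining axioms of a permutative
category are equations between morphisms, and they hold componentwise.

By \eqref{eq:sum}, condition \eqref{eq:hom} for an operation $(G_1,\dots,G_m)\to H$
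says exactly that its components form a morphism $\bigoplus_iG_i\to H$. Composition,
symmetric group actions, and basepoint operations are componentwise in both
descriptions. This proves the first assertion.

The $z$-component of $g^2$ is the monoidal constraint of $g(-)(z)$. A morphism in
$[Z,D]$ with identity components is an identity, since \eqref{eq:hom} then forces its
source and target to agree on operations. This proves the second assertion.
\end{proof}

\begin{definition}\label{def:strict}
Suppose $f\colon(X_1,\dots,X_n)\to D$ is a multimorphism in $\Mult$. Substituting
objects for all variables except the $i$th gives a \emph{partial map} $X_i\to D$. When
$X_i$ and $D$ are permutative categories, $f$ is \emph{strict in variable $i$} if all
these partial maps are strict.
\end{definition}

\begin{lemma}\label{lem:extension}
Suppose $f\colon(X_1,\dots,X_n)\to D$ is a multimorphism in $\Mult$ with $D\in\Perm$,
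and $1\le i\le n$. Then there is a unique multimorphism
\[g\colon(X_1,\dots,\Fb X_i,\dots,X_n)\to D\]
that is strict in variable $i$ and satisfies $g\circ(1,\dots,\eta,\dots,1)=f$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $D$ at once. The case $n=1$ is (U). If $n>1$, choose
$j\ne i$. Since $\Mult$ is symmetric monoidal closed, multimorphisms into $D$
correspond bijectively to multimorphisms into $[X_j,D]$ with the input $X_j$ omitted.
This bijection commutes with precomposition by $\eta$ in the variable $\Fb X_i$. By
Lemma~\ref{lem:power}, the target $[X_j,D]$ is permutative, and the bijection preserves
and reflects strictness in that variable. The induction hypothesis now applies.
\end{proof}

\subsection*{The Non-Symmetric Multifunctor $\Fb$}

\begin{proposition}\label{prop:multifunctor}
For each $f\colon(X_1,\dots,X_n)\to Y$ in $\Mult$ with $n\ge0$, there is a unique
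multimorphism $\Fb f\colon(\Fb X_1,\dots,\Fb X_n)\to\Fb Y$ whose restrictions
\[f_i=\Fb f\circ(\underbrace{1,\dots,1}_{i},\underbrace{\eta,\dots,\eta}_{n-i})\]
satisfy the following two conditions.
\begin{enumerate}
\item[(a)] $f_0=\eta\circ f$.
\item[(b)] $f_i$ is strict in variable $i$ for $1\le i\le n$.
\end{enumerate}
These assignments form a non-symmetric multifunctor $\Fb\colon\Mult\to\Perm$, and
$\eta\colon1\to\Fb$ is multinatural.
\end{proposition}

\begin{proof}
Condition (a) prescribes $f_0$. Given $f_{i-1}$, Lemma~\ref{lem:extension} provides
exactly one $f_i$ that restricts to $f_{i-1}$ and is strict in variable $i$. Thus
$\Fb f=f_n$ exists and is unique. In particular, $\Fb1=1$.

For a composite $g\circ(h^1,\dots,h^m)$, it suffices to check (a) and (b) for
$P=\Fb g\circ(\Fb h^1,\dots,\Fb h^m)$. By (a) for the $h^j$ and for $g$,
\[P\circ(\eta,\dots,\eta)=\Fb g\circ(\eta h^1,\dots,\eta h^m)
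=\eta\circ g\circ(h^1,\dots,h^m).\]
For (b), consider the $i$th input of $h^j$. Restricting $P$ along $\eta$ in all later
inputs gives
\begin{multline*}
\Fb g\circ\big(\Fb h^1,\dots,\Fb h^{j-1},(h^j)_i,\eta h^{j+1},\dots,\eta h^m\big)\\
=g_j\circ\big(\Fb h^1,\dots,\Fb h^{j-1},(h^j)_i,h^{j+1},\dots,h^m\big).
\end{multline*}
Each partial map of this multimorphism in the chosen input is a partial map of
$(h^j)_i$ in variable $i$, followed by a partial map of $g_j$ in variable $j$. Both are
strict, so their composite is strict. Hence $\Fb$ preserves composition. It takes values
in $\Perm$ by Theorem~\ref{thm:EM}(2), and (a) is the multinaturality of $\eta$.
\end{proof}

\begin{explanation}[Agreement with the Explicit Construction]\label{expl:agreement}
This comparison shows that our theorems concern the functors of \cite{JY}. It is not
used in any proof.

Without the two basepoint relations, Definition~\ref{def:free} presents the free
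permutative category of \cite[Theorem~4.2]{EM09}, whose objects are lists of objects of
$X$. Imposing those relations deletes basepoints and basepoint operations, which is the
definition of $\Fb X$ in \cite[Section~4.1]{JY}. The map $\eta$ is the inclusion of
lists of length one.

In \cite[Sections 5.1 and 5.2]{JY}, the image of $f$ sends lists
$\langle x^1\rangle,\dots,\langle x^n\rangle$ to the list of all
$f(x^1_{j_1},\dots,x^n_{j_n})$, with later indices varying more slowly. Its constraint
in variable $i$ is the permutation that restores this order. If the lists after the
$i$th have length one, then that permutation is the identity, which gives (b). If all
lists but the $i$th have length one, then a partial map of $f$ is applied termwise,
which gives (a). By uniqueness, the two definitions of $\Fb f$ agree.
\end{explanation}

\subsection*{The Unit Is a Stable Equivalence}

\begin{proposition}\label{prop:unit}
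We have $\eta_C\in\cS$ for each $C\in\Perm$, and $\Fb\eta_X\in\cS$ for each
$X\in\Mult$.
\end{proposition}

\begin{proof}
Write $\rho=\eta_C\colon C\to\Fb C$. By Theorem~\ref{thm:EM}(2), it is a strictly
unital symmetric monoidal functor. By (U), there is a unique strict
$\varepsilon_C\colon\Fb C\to C$ with $\varepsilon_C\rho=1$.

Let $K$ be the comma category $(\Fb C\downarrow\rho)$, with objects
$(a,c,u\colon a\to\rho c)$ and jointly faithful projections $p\colon K\to\Fb C$ and
$q\colon K\to C$. Define
\[(a,c,u)\oplus(a',c',u')=\big(a\oplus a',\ c\oplus c',\ \rho^2\circ(u\oplus u')\big).\]
This sum is associative with unit $(0,0,1_0)$ by the associativity and unity axioms for
$\rho^2$. Componentwise sums of morphisms and componentwise symmetries are morphisms of
$K$ by the naturality and symmetry axioms for $\rho^2$. So $K$ is permutative, and $p$
and $q$ are strict.

Define $s\colon C\to K$ by $sc=(\rho c,c,1)$, with monoidal constraint $(\rho^2,1)$.
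It is strictly unital symmetric monoidal, because the axioms can be checked after
applying $p$ and $q$, where $ps=\rho$ and $qs=1$. By (U), there is a strict
$\bar s\colon\Fb C\to K$ with $\bar s\rho=s$. Then $p\bar s\rho=\rho$ and
$q\bar s\rho=1$, so uniqueness in (U) gives $p\bar s=1$ and $q\bar s=\varepsilon_C$.
The third coordinate of $\bar s$ is therefore a natural transformation
$1\to\rho\varepsilon_C$. Hence $\rho$ and $\varepsilon_C$ are inverse homotopy
equivalences on nerves, and both lie in $\cS$ by Theorem~\ref{thm:segal}.

Finally, $\varepsilon_{\Fb X}\circ\Fb\eta_X$ is strict, and its composite with $\eta_X$
is $\varepsilon_{\Fb X}\,\eta_{\Fb X}\,\eta_X=\eta_X$. By (U) it is the identity. The
2-out-of-3 property gives $\Fb\eta_X\in\cS$.
\end{proof}

\section{Enriched Diagrams as Modules}\label{sec:modules}

In this section we remove internal homs from the description of enriched diagrams.
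Here and in Section~\ref{sec:general}, multicategories and multifunctors may be
non-symmetric.

\begin{definition}\label{def:module}
Suppose $\M$ is a multicategory. An \emph{$\M$-category} $\cC$ has objects, hom objects
$\cC(x,y)\in\M$, and multimorphisms
\[m\colon\big(\cC(y,z),\cC(x,y)\big)\to\cC(x,z)\qquad\text{and}\qquad
i_x\colon()\to\cC(x,x)\]
that are associative and unital. If $\M$ is symmetric, the opposite $\cC^\op$ has
$\cC^\op(x,y)=\cC(y,x)$, with composition obtained by transposing the inputs of $m$.

A \emph{$\cC$-module} consists of objects $A_x\in\M$ and actions
$\alpha_{xy}\colon(\cC(x,y),A_x)\to A_y$ with
\begin{equation}\label{eq:module}
\alpha_{xz}\circ(m,1)=\alpha_{yz}\circ(1,\alpha_{xy})\qquad\text{and}\qquad
\alpha_{xx}\circ(i_x,1)=1.
\end{equation}
A \emph{morphism} $(A,\alpha)\to(B,\beta)$ consists of unary maps $t_x\colon A_x\to B_x$
with
\begin{equation}\label{eq:morphism}
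t_y\circ\alpha_{xy}=\beta_{xy}\circ(1,t_x).
\end{equation}
\end{definition}

There are two evident functors between module categories.
\begin{description}
\item[Change of Enrichment] Applying a multifunctor $H\colon\M\to\N$ to all the data
gives an $\N$-category $\cC_H$ and a functor $H_*$ from $\cC$-modules to
$\cC_H$-modules.
\item[Restriction] Suppose $j\colon\cC'\to\cC$ is an $\M$-functor that is the identity
on objects, that is, a family $j_{xy}\colon\cC'(x,y)\to\cC(x,y)$ preserving $m$ and $i$.
Replacing $\alpha_{xy}$ by $\alpha_{xy}\circ(j_{xy},1)$ gives a functor $j^*$ from
$\cC$-modules to $\cC'$-modules.
\end{description}
Directly from the definitions,
\begin{equation}\label{eq:functorial}
G_*H_*=(GH)_*\qquad\text{and}\qquad H_*\,j^*=(Hj)^*\,H_*.
\end{equation}

\begin{definition}\label{def:diagram}
A multicategory $\M$ is \emph{closed} if it has objects $[b,c]$ and multimorphisms
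$\ev\colon([b,c],b)\to c$ such that
\[\M(a_1,\dots,a_n;[b,c])\to\M(a_1,\dots,a_n,b;c),\qquad
g\mapsto g^\sharp=\ev\circ(g,1)\]
is always a bijection. Its \emph{self-enrichment} has hom objects $[b,c]$, with
composition and identities determined by $\comp^\sharp=\ev\circ(1,\ev)$ and
$\id^\sharp=1$.

For a small $\M$-category $\cC$, an object of the \emph{diagram category}
$\M\Cat(\cC,\M)$ consists of objects $A_x$ and maps $A_{xy}\colon\cC(x,y)\to[A_x,A_y]$
with
\begin{equation}\label{eq:diagram}
A_{xz}\circ m=\comp\circ(A_{yz},A_{xy})\qquad\text{and}\qquad A_{xx}\circ i_x=\id.
\end{equation}
A morphism consists of nullary maps $t_x\colon()\to[A_x,B_x]$ with
\begin{equation}\label{eq:natural}
\comp\circ(t_y,A_{xy})=\comp\circ(B_{xy},t_x),
\end{equation}
and morphisms are composed using $\comp$. For symmetric $\M$, the objects of
$\M\Cat(\cC^\op,\M)$ are the \emph{enriched Mackey functors}.

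For a multifunctor $H$ between closed multicategories, define
$\widehat H\colon H[b,c]\to[Hb,Hc]$ by $\widehat H^\sharp=H(\ev)$. \emph{Diagram change
of enrichment} replaces $A_x$, $A_{xy}$, and $t_x$ by $HA_x$,
$\widehat H\circ HA_{xy}$, and $\widehat H\circ Ht_x$.
\end{definition}

These are the definitions of \cite{JY}, except that closed multicategories there also
have internal homs with several inputs, which we do not need.

\begin{lemma}\label{lem:modules}
For closed $\M$, the bijection $\sharp$ is an isomorphism from $\M\Cat(\cC,\M)$ to the
category of $\cC$-modules. It identifies diagram change of enrichment with $H_*$, and
precomposition by $j$ with $j^*$.
\end{lemma}

\begin{proof}
Associativity of composition in $\M$ gives
\[\big(g\circ(h_1,\dots,h_n)\big)^\sharp=g^\sharp\circ(h_1,\dots,h_n,1)
\qquad\text{and}\qquad
\big(\comp\circ(g,h)\big)^\sharp=g^\sharp\circ(1,\dots,1,h^\sharp).\]
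By the second rule, $\sharp$ turns $\comp$ into substitution in the last input. In
particular, $\comp$ is associative and unital, and composition of morphisms is
preserved. With $\alpha_{xy}=A_{xy}^\sharp$, the two rules turn \eqref{eq:diagram} into
\eqref{eq:module} and \eqref{eq:natural} into \eqref{eq:morphism}. The first rule also
gives $(A_{xy}\circ j_{xy})^\sharp=\alpha_{xy}\circ(j_{xy},1)$ and
\[(\widehat H\circ Hg)^\sharp=H(\ev)\circ(Hg,1)=H(g^\sharp).\qedhere\]
\end{proof}

From now on we identify diagrams with modules. If $\M$ has a class of weak equivalences
among its unary maps, then a morphism of modules is a weak equivalence when all of its
components are.

\section{Homotopy Equivalences between Enriched Diagram Categories}\label{sec:general}

In this section we prove the general theorem. One lemma supplies both comparison
transformations.

\begin{lemma}\label{lem:theta}
Suppose $H\colon\M\to\M$ is a multifunctor, $\theta\colon1\to H$ is multinatural, and
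$\cC$ is an $\M$-category. Then the maps $\theta_{\cC(x,y)}$ form an $\M$-functor
$\theta_\cC\colon\cC\to\cC_H$, and the maps $\theta_{A_x}$ form a natural transformation
$1\to\theta_\cC^*H_*$ of endofunctors of $\cC$-modules.
\end{lemma}

\begin{proof}
Equation \eqref{eq:multinatural} for $m$ and $i_x$ says that $\theta_\cC$ is an
$\M$-functor. For an action $\alpha_{xy}$, it reads
\[\theta_{A_y}\circ\alpha_{xy}
=\big(H\alpha_{xy}\circ(\theta_{\cC(x,y)},1)\big)\circ(1,\theta_{A_x}),\]
which is \eqref{eq:morphism} for a morphism $A\to\theta_\cC^*H_*A$. For the components
$t_x$ of a morphism, it gives naturality in $A$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose given
\begin{itemize}
\item non-symmetric multifunctors $F\colon\M\rightleftarrows\N\colon E$ between
non-symmetric closed multicategories,
\item multinatural transformations $\kappa\colon1_\M\to EF$ and $\xi\colon1_\N\to FE$,
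\item a small $\N$-category $\cC$ with $\kappa_{E\cC(x,y)}=E\xi_{\cC(x,y)}$ for all
$x,y$, and
\item a class $\cX$ of unary maps in $\N$ that contains the isomorphisms and has the
2-out-of-3 property.
\end{itemize}
Take $\cX$ and $F^{-1}\cX$ as the weak equivalences in $\N$ and $\M$, and assume that
the components of $\xi$ and $\kappa$ are weak equivalences. Then
\begin{equation}\label{eq:main}
\xi_\cC^*F_*\colon\M\Cat(\cC_E,\M)\rightleftarrows\N\Cat(\cC,\N)\colon E_*
\end{equation}
are inverse equivalences of homotopy theories. If $\M$, $\N$, and $E$ are symmetric,
then the same holds for the Mackey functor categories $\M\Cat((\cC_E)^\op,\M)$ and
$\N\Cat(\cC^\op,\N)$.
\end{theorem}

\begin{proof}
The functors \eqref{eq:main} apply $F$ and $E$ to the components of a morphism. By
definition, $F$ preserves weak equivalences. So does $E$: if $t\in\cX$, then
$FEt\circ\xi=\xi\circ t$ and the 2-out-of-3 property give $FEt\in\cX$.

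By \eqref{eq:functorial} and the hypothesis $E\xi_\cC=\kappa_{\cC_E}$, the two
composites are
\[(\xi_\cC^*F_*)\,E_*=\xi_\cC^*\,(FE)_*\qquad\text{and}\qquad
E_*\,(\xi_\cC^*F_*)=(E\xi_\cC)^*\,(EF)_*=\kappa_{\cC_E}^*\,(EF)_*.\]
Lemma~\ref{lem:theta} gives a natural transformation from the identity to each of them.
Their components are components of $\xi$ and $\kappa$, so they are natural weak
equivalences.

For the last assertion, apply the first to $\cC^\op$. Since $E$ preserves the
transposition of inputs, $(\cC^\op)_E=(\cC_E)^\op$.
\end{proof}

\begin{remark}
Closedness enters only through Lemma~\ref{lem:modules}. Stated for modules, the theorem
holds without it.
\end{remark}

\section{Applications to Multicategories and Permutative Categories}
\label{sec:applications}

In this section we apply Theorem~\ref{thm:general} to the three inclusions in
Convention~\ref{conv:full}.

\subsection*{Context}
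The \emph{stable equivalences} in $\Perm$ are the maps in $\cS$. In $\Mult$ and in
$\Mod$, they are the maps $h$ with $\Fb h\in\cS$. Each of these classes contains the
isomorphisms and has the 2-out-of-3 property.

All three multicategories are closed, with internal hom $[-,-]$. For $\Perm$, this
follows from Lemma~\ref{lem:power} and Theorem~\ref{thm:EM}(2). In that case $[C,D]$ is
the category of strictly unital symmetric monoidal functors under pointwise sum, as in
\cite{JY}.

As for any commutative monoid, the free module functor $\Mone\wedge-$ is symmetric
monoidal, and its unit $\lambda_X\colon X\to\Mone\wedge X$ is a monoidal natural
transformation. They are therefore a multifunctor and a multinatural transformation.

\begin{definition}\label{def:cases}
Consider the following three cases.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
 & \M & \N & F & \kappa\\ \hline\hline
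(1) & \Mult & \Perm & \Fb & \eta\\ \hline
(2) & \Mod & \Perm & \Fb & \eta\\ \hline
(3) & \Mult & \Mod & \Mone\wedge- & \lambda\\ \hline
\end{array}\]
In each case $E\colon\N\to\M$ is the inclusion. Since $E$ is fully faithful, the
equation $E\xi_b=\kappa_{Eb}$ defines a multinatural transformation
$\xi\colon1_\N\to FE$, namely the restriction of $\kappa$ to $\N$.
\end{definition}

These are the data of \cite[Chapter~12]{JY}. In cases (1) and (2), $\xi$ is the
inclusion of lists of length one, with monoidal constraint $\eta(1_{c\oplus c'})$,
which is denoted $\varrho$ there. In case (3), $\xi$ is a section of the action map
$\Mone\wedge N\to N$, so it equals the inverse of that map used there.

\subsection*{Equivalences of Homotopy Theories}

\begin{theorem}\label{thm:applications}
In each case of Definition~\ref{def:cases}, and for every small $\N$-category $\cC$,
the functors
\[\xi_\cC^*F_*\colon\M\Cat(\cC_E,\M)\rightleftarrows\N\Cat(\cC,\N)\colon E_*\]
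are inverse equivalences of homotopy theories with respect to the componentwise stable
equivalences. The same holds for the Mackey functor categories
$\M\Cat((\cC_E)^\op,\M)$ and $\N\Cat(\cC^\op,\N)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:general} with $\cX$ the stable equivalences of $\N$. The
inclusion $E$ is symmetric, and $\kappa_{E\cC(x,y)}=E\xi_{\cC(x,y)}$ by the definition
of $\xi$. It remains to show that $F^{-1}\cX$ is the class of stable equivalences of
$\M$, and that the components of $\kappa$ and $\xi$ are stable equivalences.

\emph{Cases (1) and (2).} The data $(F,\kappa)$ are those of
Proposition~\ref{prop:multifunctor}. The first claim holds by definition, and the second
is Proposition~\ref{prop:unit}.

\emph{Case (3).} Suppose $X\in\Mult$ and $D\in\Perm$. By Theorem~\ref{thm:Mone}, $D$ is
an $\Mone$-module and every pointed multifunctor $\Mone\wedge X\to D$ is a module map.
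Since $\Mone\wedge X$ is the free module on $X$, restriction along $\lambda_X$ is a
bijection
\[\Mult(\Mone\wedge X,D)\longrightarrow\Mult(X,D).\]
By (U), restriction along $\Fb\lambda_X$ is then a bijection on strict functors into
$D$. So $\Fb\lambda_X$ is an isomorphism by the Yoneda lemma. Thus every $\lambda_X$ is
a stable equivalence, which is the second claim. By naturality of $\lambda$ and the
2-out-of-3 property, a map $h$ is a stable equivalence if and only if $\Mone\wedge h$
is one. This is the first claim.
\end{proof}

\end{document}
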